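# Degenerate fluctuations of sampled metric measure spaces and graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Catelan and Méliot conjectured that if all polynomial observables of an i.i.d. sample from a metric measure space have variance $o(1/n)$, then the space is compact and homogeneous. We prove this as the rank-zero case of an exact formula: the rank of the limiting covariance is the number of orbits of the symmetry group minus one. We then determine the whole Gaussian fluctuation field of an arbitrary metric measure space, through an infinitesimal form of Gromov's reconstruction theorem. Finally, we solve the analogous problem for graphons, where the answer is different.

## 1. Introduction

### Setting

An *mm-space* $(X,d,\mu)$ is a complete separable metric space with a Borel probability measure of full support. Let $G$ be its group of measure-preserving bijective isometries. The space is *homogeneous* if $G$ is transitive. Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$, and put $\mu_n=\frac1n\sum_{i\le n}\delta_{X_i}$.

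Write $d(x_1,\dots,x_p)=(d(x_i,x_j))_{i<j}$. A *polynomial* [GPW] is a finite sum of functionals
$$\Phi(\nu)=\int \varphi(d(x_1,\dots,x_p))\,\nu^{\otimes p}(dx),$$
where $\varphi$ is bounded and continuous. We allow $\nu$ to be any finite signed measure. The *influence function* of $\Phi$ is $u_\Phi(z)=\frac{d}{ds}\big|_{s=0}\Phi(\mu+s\delta_z)$. For the functional just displayed,
$$u_\Phi(z)=\sum_{i=1}^p \mathbb E\big[\varphi(d(X_1,\dots,X_{i-1},z,X_{i+1},\dots,X_p))\big].\tag{1}$$
The influence functions form a vector space $\mathcal I$ of bounded continuous $G$-invariant functions, containing the constants.

The classical Hoeffding expansion [H] gives
$$\Phi(\mu_n)-\Phi(\mu)=\int u_\Phi\,d(\mu_n-\mu)+O_{L^2}(1/n).\tag{2}$$
So the variables $\sqrt n\,(\Phi(\mu_n)-\Phi(\mu))$ converge jointly to a Gaussian field with covariance
$$\Sigma(\Phi,\Psi)=\operatorname{cov}_\mu(u_\Phi,u_\Psi).$$
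Since $\mu$ has full support, $\operatorname{rank}\Sigma=\dim\mathcal I-1$.

### Previously known results

De Catelan and Méliot [CM, Theorem 5.1] proved that $X$ is compact and homogeneous if and only if, for every $\varphi$, *each summand* in (1) is constant. The condition $\Sigma=0$ says only that *the sum* is constant. In their Section 5 they conjecture that the two conditions are equivalent, and leave this open. To my knowledge the conjecture has remained open, and neither $\operatorname{rank}\Sigma$ nor the closure of $\mathcal I$ has been determined.

They also mention the same problem for graphons, which arose in [FMN]. A graphon $W$ is *singular* if every homomorphism density of the $W$-random graph on $n$ vertices has variance $O(n^{-2})$. Méliot [M] proved a limit theorem for singular graphons. Bhattacharya, Chatterjee and Janson [BCJ] found the limit law of a single degenerate subgraph count. Neither paper classifies the singular graphons.

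The conjecture in [M] that only constant graphons are singular already fails for vertex-transitive graphons, such as the balanced complete bipartite one. The natural repair, by analogy with [CM], would be that singular means vertex-transitive.

### New results

**Theorem A (rank formula).** *For every mm-space,*
$$\operatorname{rank}\Sigma=|X/G|-1\quad\text{in }\{0,1,\dots,\infty\}.$$
*If this number is finite, then $X$ is compact and $\mathcal I$ consists of all $G$-invariant functions. In particular, $\operatorname{var}\Phi(\mu_n)=o(1/n)$ for all polynomials $\Phi$ if and only if $X$ is compact and homogeneous.*

With infinitely many orbits, $\mathcal I$ need not even be dense among the invariant functions. The next theorem identifies exactly what is missing.

Write $\|\cdot\|$ for the total variation norm. Call $h\in L^1(\mu)$ a *Killing score* if, for small $t>0$, there are closed sets $D_t\subset X$ and distance-preserving maps $T_t:D_t\to X$ such that
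$$\mu(X\setminus D_t)=o(t),\qquad \big\|(T_t)_*(\mu|_{D_t})-(1+th)\mu\big\|=o(t).$$
Let $L^q(\mu)^G$ denote the elements of $L^q(\mu)$ having a $G$-invariant Borel representative. Let $\mathcal K$ be the set of Killing scores in $L^2(\mu)^G$.

**Theorem B (infinitesimal reconstruction).** *Let $(X,d,\mu)$ be any mm-space and let $h\in L^1(\mu)^G$. Then $\int hu\,d\mu=0$ for all $u\in\mathcal I$ if and only if $h$ is a Killing score. Consequently, there is an orthogonal decomposition*
$$L^2(\mu)^G=\overline{\mathcal I}\oplus\mathcal K.$$
*If $\mu$ is a multiple of a Hausdorff measure, with any gauge function, then $\mathcal K=0$.*

Gromov's theorem [Gr] says that two measures on which all polynomials agree differ by an isometry of their supports. Theorem B is the first-order counterpart, with no compactness or smoothness assumption. For example, on a compact Riemannian manifold with normalised volume, the Gaussian limits of polynomials span the entire centred white noise on $X/G$.

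Now let $\Gamma$ be a compact metrizable group and let $a:\Gamma\to[0,1]$ be Borel. On $[0,1]\times\Gamma$, with Lebesgue times Haar measure, define the graphon
$$W_a\big((s,g),(s',g')\big)=\begin{cases}a(g^{-1}g')&\text{if }s<s',\\ a(g'^{-1}g)&\text{if }s>s',\end{cases}$$
with value $0$ if $s=s'$. Two graphons are *weakly isomorphic* if they have the same densities of all finite simple graphs.

**Theorem C (singular graphons).** *A graphon is singular if and only if it is weakly isomorphic to some $W_a$. Some singular graphons are not weakly isomorphic to any vertex-transitive graphon.*

Besides standard facts, the proofs use the superposition principle of Ambrosio and Trevisan, a representation theorem of Kallenberg, and a variance formula from [FMN]. Each is stated where it is used.

## 2. Rooted polynomials

For $m\ge1$ and bounded Lipschitz $\psi$, put
$$f_\nu(x)=\int\psi(d(x,y_1,\dots,y_m))\,\nu^{\otimes m}(dy).$$
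Let $\mathcal A$ be the set of the resulting functions $f=f_\mu$. It is a unital algebra of bounded Lipschitz $G$-invariant functions. Whenever we choose $f\in\mathcal A$, we also fix such a presentation $f_\nu$.

**Lemma 1.** *A countable subfamily of $\mathcal A$ separates the $G$-orbits, and $\mathcal A$ is dense in $L^1(\mu)^G$.*

*Proof.* The first part is Vershik's argument for Gromov's theorem [V], also used in [CM]. For each $m$, choose a countable measure-determining family of functions $\psi$. Let $\kappa$ list the corresponding elements of $\mathcal A$. It maps $X$ to a countable product of compact intervals.

Suppose $\kappa(x)=\kappa(x')$. Then $d(x,X_1,X_2,\dots)$ and $d(x',X_1,X_2,\dots)$ have the same law. By disintegration, we can couple two i.i.d. sequences so that
$$d(x,X_1,X_2,\dots)=d(x',X'_1,X'_2,\dots).$$
Almost surely both sequences are $\mu$-equidistributed, hence dense. The map $X_i\mapsto X_i'$ then extends to an element of $G$ sending $x$ to $x'$.

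If $B$ is an invariant Borel set, then $\kappa(B)$ and $\kappa(X\setminus B)$ are disjoint analytic sets. By Lusin's separation theorem, $B=\kappa^{-1}(B')$ with $B'$ Borel. By Stone–Weierstrass, polynomials in the coordinates of $\kappa$ are therefore dense in $L^1(\mu)^G$. They belong to $\mathcal A$. ∎

## 3. Proof of Theorem A

Elements of $\mathcal I$ are invariant, so $\dim\mathcal I\le|X/G|$. Assume $\dim\mathcal I<\infty$. We shall prove that $\mathcal A\subset\mathcal I$.

A finite-dimensional space of functions is closed under pointwise limits. Every bounded continuous $\varphi$ is a bounded pointwise limit of bounded Lipschitz functions. Hence $\mathcal I$ is spanned by the functions (1) with Lipschitz $\varphi$, and these are Lipschitz. By finite dimensionality there is a constant $C>0$ with
$$\operatorname{Lip}(u)\le C\|u\|_\infty\qquad(u\in\mathcal I).\tag{3}$$

**Step 1: a chain rule.** Fix $f\in\mathcal A$, and put
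$$\beta=f_*\mu,\qquad k(x,z)=\tfrac d{ds}\big|_{s=0}f_{\mu+s\delta_z}(x).$$
For some $L$, each function $k(x,\cdot)$ is bounded by $L$ and is $L$-Lipschitz.

If $H$ is a real polynomial in one variable, then $\nu\mapsto\int H(f_\nu)\,d\nu$ is a polynomial in our sense. Its influence function is
$$H\circ f+R_H,\qquad\text{where}\quad R_H(z)=\int H'(f(x))\,k(x,z)\,\mu(dx).$$
Since $f$ is bounded, $C^1$ approximation by polynomials gives
$$H\circ f+R_H\in\mathcal I\qquad\text{for all }H\in C^1(\mathbb R).\tag{4}$$
Both $\|R_H\|_\infty$ and $\operatorname{Lip}(R_H)$ are at most $L\int|H'|\,d\beta$. So (3) yields
$$\operatorname{Lip}(H\circ f)\le C\|H\|_\infty+(C+1)L\int|H'|\,d\beta.\tag{5}$$

For $t\in\mathbb R$ and $\varepsilon>0$, choose $H_{t,\varepsilon}\in C^1$ equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+\varepsilon,\infty)$, with $0\le H'_{t,\varepsilon}\le2/\varepsilon$. As $\varepsilon\to0$, the function $H_{t,\varepsilon}\circ f$ converges pointwise to $\mathbf 1_{\{f>t\}}$.

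**Step 2: $\beta$ has no absolutely continuous part.** For $M\in\mathbb N$, consider the Borel set
$$E_M=\{t:\ \beta([t,t+\varepsilon])\le M\varepsilon\ \text{ for all }\varepsilon>0\}.$$
For $t\in E_M$, apply (5) to $H_{t,\varepsilon}$ and let $\varepsilon\to0$. This shows that $\mathbf 1_{\{f>t\}}$ is Lipschitz with constant $C_M=C+2(C+1)LM$.

Suppose $x,y\in f^{-1}(E_M)$ and $f(x)<f(y)$. Taking $t=f(x)$ gives $d(x,y)\ge1/C_M$. Since $X$ is separable, $f$ takes only countably many values on $f^{-1}(E_M)$. No point of $E_M$ is an atom of $\beta$, so $\beta(E_M)=0$.

By Lebesgue's differentiation theorem, the limit
$$\rho(t)=\lim_{\varepsilon\to0}\beta([t,t+\varepsilon])/\varepsilon$$
exists and is finite for Lebesgue-almost every $t$. It is the density of the absolutely continuous part of $\beta$. Every $t$ with a finite limit lies in some $E_M$. Thus $\int\rho\le\beta(\bigcup_M E_M)=0$.

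**Step 3: conclusion.** If $\rho(t)=0$, then $\|R_{H_{t,\varepsilon}}\|_\infty\to0$. By (4), $\mathbf 1_{\{f>t\}}\in\mathcal I$. Such $t$ are dense, so $f$ is a uniform limit of linear combinations of these indicators. Hence $f\in\mathcal I$.

We have proved $\mathcal A\subset\mathcal I$. A unital algebra of functions separating $r$ points has dimension at least $r$. Lemma 1 therefore gives $|X/G|\le\dim\mathcal I$. This proves the rank formula and the description of $\mathcal I$.

If there are finitely many orbits, then $\inf_x\mu(B(x,\varepsilon))>0$ for every $\varepsilon>0$. The number of disjoint $\varepsilon$-balls is then bounded. So $X$ is totally bounded, hence compact. The last assertion of the theorem follows from (2). ∎

## 4. Proof of Theorem B

A polynomial $\Phi$ is differentiable in total variation, with derivative $\nu\mapsto\int u_\Phi\,d\nu$ at $\mu$. If $h$ is a Killing score, then
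$$\Phi(\mu)+t\int u_\Phi h\,d\mu+o(t)=\Phi\big((T_t)_*(\mu|_{D_t})\big)=\Phi(\mu|_{D_t})=\Phi(\mu)+o(t).$$
So $h$ annihilates $\mathcal I$.

For the converse we use the stationary case of [AT, Theorem 7.1].

> **Superposition principle.** Let $\pi$ be a Borel probability measure on $\mathbb R^{\mathbb N}$, and let $c_\ell\in L^1(\pi)$, $\ell\in\mathbb N$, be Borel functions. Suppose that $\int\sum_\ell c_\ell\,\partial_\ell Q\,d\pi=0$ for every $C^1_b$ function $Q$ of finitely many coordinates. Then there is a process $(\xi(s))_{0\le s\le1}$ with $\xi(s)\sim\pi$ for every $s$, whose coordinates are almost surely absolutely continuous and satisfy $\xi_\ell'(s)=c_\ell(\xi(s))$ for almost every $s$.

Assume that $h\in L^1(\mu)^G$ annihilates $\mathcal I$. This assumption is unchanged under $h\mapsto-h$, so it suffices to show that $-h$ is a Killing score.

We construct a stationary motion of an entire infinite sample. Each point carries an auxiliary variable that absorbs the divergence $h$, in the spirit of the momentum in Hamiltonian Monte Carlo. Points will move rigidly as long as their auxiliary variables stay positive.

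**Step 1: a divergence-free field.** By Lemma 1, choose $f_m\in\mathcal A$ converging to $h$ in $L^1$ and almost everywhere. Put
$$\dot f_m=\tfrac d{ds}\big|_{s=0}f_{m,(1+sh)\mu},$$
which is a bounded function.

Let $V_1,V_2,\dots$ be i.i.d. uniform on $(0,1)$ and independent of $(X_i)$. Let $\xi$ be the random vector with the countably many bounded coordinates
$$v_i=V_i,\qquad a_{im}=V_i f_m(X_i),\qquad b_{ij}=V_iV_j\,e^{-d(X_i,X_j)}\quad(i<j).$$
Define a vector $\dot\xi$ with the integrable coordinates
$$\dot v_i=(1-V_i)h(X_i),\qquad \dot a_{im}=\dot v_i f_m(X_i)+V_i\dot f_m(X_i),\qquad \dot b_{ij}=b_{ij}\Big(\frac{\dot v_i}{V_i}+\frac{\dot v_j}{V_j}\Big).$$
We claim that, for every $C^1$ function $Q$ of finitely many coordinates,
$$\mathbb E\sum_\ell\partial_\ell Q(\xi)\,\dot\xi_\ell=0.\tag{6}$$

By $C^1$ approximation on a cube, it suffices to treat a nonconstant monomial. Such a monomial has the form
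$$Q(\xi)=g_\mu((X_i)_{i\in I})\prod_{i\in I}V_i^{n_i},\qquad n_i\ge1,$$
where $I$ is finite and $g_\nu$ is a product of factors $f_{m,\nu}(x_i)$ and $e^{-d(x_i,x_j)}$. Put $\dot g=\frac d{ds}\big|_{s=0}g_{(1+sh)\mu}$. By the Leibniz rule, the sum in (6) equals
$$\Big(\dot g+g_\mu\sum_{i\in I}\frac{n_i(1-V_i)}{V_i}\,h(X_i)\Big)\prod_{i\in I}V_i^{n_i}.$$
For $n\ge1$ we have $\mathbb E[n(1-V_1)V_1^{n-1}]=\mathbb E[V_1^n]=1/(n+1)$. So the expectation in (6) is a constant multiple of
$$\int\Big(\dot g+g_\mu\sum_{i\in I}h(x_i)\Big)\,d\mu^{\otimes I}=\int u_\Phi h\,d\mu=0,$$
where $\Phi$ is the polynomial $\nu\mapsto\int g_\nu\,d\nu^{\otimes I}$. This proves (6).

**Step 2: the motion.** Apply the superposition principle to the law $\pi$ of $\xi$ and the field $c(\xi)=\mathbb E[\dot\xi\mid\xi]$. Write $v_i(s)$, $a_{im}(s)$, $b_{ij}(s)$ for the coordinates of the resulting process, and $Y_i(s)$ for the $v_i$-component of $c(\xi(s))$.

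Since $h(X_i)=\lim_m a_{im}/v_i$ almost surely, $\dot v_i$ and $\dot b_{ij}$ are already functions of $\xi$. By stationarity and Fubini, almost surely we have, for almost every $s$,
$$v_i'=Y_i,\qquad b_{ij}'=b_{ij}\,(Y_i/v_i+Y_j/v_j).$$
Therefore
$$b_{ij}/(v_iv_j)\text{ is constant on every time interval on which }v_i,v_j>0.\tag{7}$$

We also need the estimate
$$\omega(t):=\sup_i\sup_{0\le s\le t}\mathbb E|Y_i(s)-Y_i(t)|\longrightarrow0\qquad(t\to0).\tag{8}$$
Given $\varepsilon>0$, choose $m$ with $\|f_m-h\|_1<\varepsilon$, and then $\delta>0$ with $\delta\|f_m\|_\infty<\varepsilon$. The function $\Lambda(v,a)=(1-v)a/\max(v,\delta)$ satisfies
$$\mathbb E|\dot v_i-\Lambda(v_i,a_{im})|<2\varepsilon.$$
It is Lipschitz on the bounded range of $(v_i,a_{im})$. The velocities of these two coordinates have $L^1$ norms bounded independently of $i$ and $s$. Hence $\omega(t)\le4\varepsilon+C_\varepsilon t$, which proves (8).

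**Step 3: two coupled samples.** Fix $t\in(0,1)$. By disintegration, we can enlarge the probability space to carry sequences $(X_i,V_i)$ and $(X_i',V_i')$ whose coordinate vectors are $\xi(0)$ and $\xi(t)$, respectively. Each sequence is i.i.d. with law $\mu\otimes\mathrm{Leb}$. Put
$$J=\{i:\ v_i(s)>0\text{ for all }s\in[0,t]\}.$$
By (7),
$$d(X_i,X_j)=d(X_i',X_j')\qquad(i,j\in J).\tag{9}$$

Write $y_i=Y_i(t)=(1-V_i')h(X_i')$ and $r_i=\int_0^t|Y_i(s)-y_i|\,ds$. Then $\mathbb Er_i\le t\omega(t)$, and
$$|V_i-(V_i'-ty_i)|\le r_i,\qquad \sup_{s\le t}|v_i(s)-V_i|\le t|y_i|+r_i.$$

Fix a smooth $\chi\ge0$ with compact support in $(1/2,1)$ and integral $1$. Define
$$q_i=\chi(V_i')-ty_i\chi'(V_i'),\qquad e_i=\chi(V_i)\mathbf 1_{\{i\notin J\}}+|\chi(V_i)-q_i|.$$
The first term of $e_i$ vanishes unless $t|y_i|\ge1/4$ or $r_i\ge1/4$. The second is controlled by Taylor's formula. Together these give
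$$e_i\le C_\chi\big(r_i+\min(t|y_i|,t^2y_i^2)\big).$$
By (8) and dominated convergence,
$$\sup_i\mathbb Ee_i\le\eta(t):=C_\chi\Big(t\omega(t)+\int\min(t|h|,t^2h^2)\,d\mu\Big)=o(t).$$

**Step 4: the isometry.** Integration by parts gives $\int_0^1(1-v)\chi'(v)\,dv=1$. Hence $\mathbb E[q_i\mid X_i']=1-th(X_i')$. Apply the strong law for weighted empirical measures, treating the positive and negative parts of the weights separately. Almost surely, in the weak topology,
$$\frac1n\sum_{i\le n}\chi(V_i)\delta_{X_i}\to\mu,\qquad \frac1n\sum_{i\le n}q_i\delta_{X_i'}\to(1-th)\mu.\tag{10}$$
By Fatou's lemma, the event $\liminf_n\frac1n\sum_{i\le n}e_i\le\eta(t)$ has positive probability. Fix an outcome in this event for which (9) and (10) hold.

Let $D_t$ be the closure of $\{X_i:i\in J\}$. By (9) and completeness, $X_i\mapsto X_i'$ extends to a distance-preserving map $T_t:D_t\to X$. The measures
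$$\alpha_n=\frac1n\sum_{i\le n,\ i\in J}\chi(V_i)\delta_{X_i}$$
are tight by (10). Pass to a subsequence realising the liminf along which they converge weakly to a measure $\alpha$ on $D_t$.

The measures $\alpha_n$ and $(T_t)_*\alpha_n$ differ in total variation from the respective empirical measures in (10) by at most $\frac1n\sum_{i\le n}e_i$. The total variation norm is weakly lower semicontinuous, so
$$\|\alpha-\mu\|\le\eta(t),\qquad\|(T_t)_*\alpha-(1-th)\mu\|\le\eta(t).$$
Since $\alpha$ is carried by $D_t$, it follows that
$$\mu(X\setminus D_t)\le\eta(t),\qquad\|(T_t)_*(\mu|_{D_t})-(1-th)\mu\|\le2\eta(t).$$
So $-h$ is a Killing score. The orthogonal decomposition follows.

Finally, suppose that $\mu$ is a multiple of a Hausdorff measure and $h$ is a Killing score. Distance-preserving maps preserve Hausdorff measure, so
$$(T_t)_*(\mu|_{D_t})=\mu|_{T_t(D_t)}\le\mu.$$
Hence $t\int h^+d\mu=o(t)$. Since also $\int h\,d\mu=0$, we get $h=0$. ∎

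## 5. Proof of Theorem C

Let $W$ be a Borel graphon on a standard probability space $(S,\mu)$. For a finite simple graph $F$, write
$$W_F(x)=\prod_{ij\in E(F)}W(x_i,x_j),\qquad t(F,W)=\int W_F\,d\mu^{\otimes V(F)}.$$
A *rooted density* is obtained by leaving one variable unintegrated. We use the same definitions for oriented graphs and nonsymmetric kernels.

Let $u_F$ be the sum of the rooted densities of $F$ over all choices of root. The density of $F$ in the $W$-random graph has variance
$$n^{-1}\operatorname{var}_\mu(u_F)+O(n^{-2});$$
see [FMN] and [M, Section 1.2]. So $W$ is singular exactly when every $u_F$ is almost everywhere constant.

### 5.1 Every $W_a$ is singular

Fix distinct $s_1,\dots,s_p$, and integrate $(W_a)_F$ over all group variables but one. By left invariance, the result depends neither on which variable was omitted nor on its value. It depends only on the relative order of $s_1,\dots,s_p$. Its symmetrisation in these variables is therefore constant, and so is $u_F$.

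### 5.2 A lemma on nonsymmetric kernels

The next lemma is a directed variant of the description of vertex-transitive graphons by Lovász and Szegedy [LS]. "Acyclic" means without directed cycles. Throughout, $U_1,U_2,\dots$ are i.i.d. uniform on $[0,1]$.

**Lemma 2.** *Let $A:[0,1]^2\to[0,1]$ be Borel. Suppose that every rooted density in $A$ of an acyclic oriented simple graph is almost everywhere constant. Then there are a compact metrizable group $\Gamma$ and a Borel function $a:\Gamma\to[0,1]$ such that*
$$(A(U_i,U_j))_{i\ne j}\overset{\rm law}=(a(g_i^{-1}g_j))_{i\ne j},$$
*where the $g_i$ are independent and Haar distributed.*

*Proof.* Regard $A$ as a Hilbert–Schmidt operator on real $L^2[0,1]$. Put $K=AA^*+A^*A$, with its kernel defined everywhere by composition, and write $K_x=K(x,\cdot)$. Then $\|K_x\|_2\le2$.

For each positive eigenvalue $\lambda$ of $K$, let $E_\lambda$ be the finite-dimensional eigenspace and $P_\lambda$ the orthogonal projection onto it. Put
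$$e_\lambda(x)=\lambda^{-1}P_\lambda K_x.$$
Then $\langle e_\lambda(x),f\rangle=f(x)$ almost everywhere, for each $f\in E_\lambda$. Consider the countable family of bounded kernels
$$B_\lambda(x,y)=\langle e_\lambda(x),e_\lambda(y)\rangle,\qquad B_{\lambda\lambda'}(x,y)=\langle e_\lambda(x),Ae_{\lambda'}(y)\rangle.$$

Each $P_\lambda$ is an operator-norm limit of polynomials in $K$. So each kernel $B$ in this family is a uniform limit of linear combinations of the kernels of $K^{i+2}$ and $K^{i+1}AK^{j+1}$, with $i,j\ge0$.

Those kernels are sums of densities of oriented paths with fixed endpoints. Each path has length at least $4$ and has an interior source or sink. Attaching internally disjoint paths of this kind to a set of vertices always gives a simple acyclic oriented graph, even if the two ends of a path coincide.

It follows that the mixed moments of the array
$$(B(U_i,U_j))_{B;\ i,j\ge0},\qquad\text{with }U_0=x,$$
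are the same for all $x$ in a set $S_0$ of full measure. The entries are bounded, so the law of this array is also the same for all $x\in S_0$.

Let $e=(e_\lambda)_\lambda$, and let $\gamma$ be the law of $e(U_1)$. Let $\Gamma$ be the closed subgroup of $\prod_\lambda O(E_\lambda)$ preserving $\gamma$ and all the bilinear forms $\langle v,Av'\rangle$ on $E_\lambda\times E_{\lambda'}$.

For $x,x'\in S_0$, couple two sequences $(U_i)$ and $(U_i')$, with $U_0=x$ and $U_0'=x'$, so that their arrays agree. Almost surely the vectors $e_\lambda(U_i)$ span $E_\lambda$. Equality of the Gram matrices then gives $g\in\prod_\lambda O(E_\lambda)$ with
$$g\,e(U_i)=e(U_i')\qquad(i\ge0).$$
This $g$ preserves the bilinear forms because the arrays agree. It preserves $\gamma$ by equidistribution. So $g\in\Gamma$.

Thus $\gamma$ is an invariant probability measure on a single orbit $\Gamma w$. It is therefore the image of Haar measure under $g\mapsto gw$. Define
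$$A_N=\sum_{\lambda,\lambda'>1/N}B_{\lambda\lambda'},\qquad a_N(g)=\sum_{\lambda,\lambda'>1/N}\langle w_\lambda,A\,g_{\lambda'}w_{\lambda'}\rangle.$$
The arrays $(A_N(U_i,U_j))$ and $(a_N(g_i^{-1}g_j))$, indexed by $i\neq j$ in $\mathbb N$, have the same law, jointly in $N$.

Since $\ker K=\ker A\cap\ker A^*$, we have $A_N\to A$ in $L^2$. So $(a_N)$ is Cauchy in $L^2(\Gamma)$. Its limit has the required law, and in particular takes values in $[0,1]$ almost everywhere. ∎

### 5.3 Every singular graphon is weakly isomorphic to some $W_a$

Assume that $W$ is singular. In this subsection, $\mathcal A$ denotes the span of the rooted densities of simple graphs, connected or not. It is a unital algebra, by gluing at the root. For $f\in\mathcal A$, we write $f_\nu$ for the same expression with $\mu$ replaced by $\nu$.

**Step 1: all higher derivatives vanish along $\mathcal A$.** Let $F$ have $p$ vertices, and let $\varphi$ be the average of $W_F$ over all permutations of its variables. Put
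$$M(f_1,\dots,f_k)=\int\varphi(x)\prod_{i\le k}f_i(x_i)\,\mu^{\otimes p}(dx).$$
We claim that $M(f_1,\dots,f_k)=0$ whenever $1\le k\le p$ and the $f_i\in\mathcal A$ have mean zero.

For $k=1$, this follows from singularity. Suppose it holds for some $k<p$. Replacing $f_{i,\nu}$ by $f_{i,\nu}-\int f_{i,\nu}\,d\nu$, we may assume that $\int f_{i,\nu}\,d\nu=0$ whenever $\nu$ has mass $1$.

The functional
$$\nu\mapsto\int\varphi(x)\prod_{i\le k}f_{i,\nu}(x_i)\,\nu^{\otimes p}(dx)$$
is a linear combination of simple graph densities computed with $\nu$. Let $g\in\mathcal A$ have mean zero. By singularity, the derivative of this functional along $\nu=(1+sg)\mu$ vanishes at $s=0$. Denoting that derivative by a dot, we get
$$0=\sum_{i\le k}M(f_1,\dots,\dot f_i+f_ig,\dots,f_k)+(p-k)\,M(f_1,\dots,f_k,g).$$
Each $\dot f_i$ lies in $\mathcal A$, since it is obtained by attaching the graphs of $g$ at non-root vertices. Differentiating $\int f_{i,\nu}\,d\nu=0$ shows that $\dot f_i+f_ig$ has mean zero. So the sum over $i$ vanishes by induction, and the claim follows.

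By multilinearity, for all $f_1,\dots,f_p\in\mathcal A$,
$$M(f_1,\dots,f_p)=t(F,W)\prod_i\int f_i\,d\mu.\tag{11}$$

**Step 2: conditioning on types.** Let $\kappa:S\to[0,1]^{\mathbb N}$ list all rooted densities, and put $\bar\mu=\kappa_*\mu$. Disintegrate $\mu=\int m_z\,\bar\mu(dz)$ over $\kappa$. The algebra $\mathcal A$ consists of the polynomials in the coordinates of $\kappa$, and polynomials are dense in $L^2(\bar\mu)$.

Sample $z_1,z_2,\dots$ independently from $\bar\mu$. For a finite graph with $V(F)\subset\mathbb N$, put
$$\tau(F)=\int W_F(x)\prod_{i\in V(F)}m_{z_i}(dx_i).$$
Almost surely, the following hold for all such graphs.

* **(a)** The average of $\tau(\sigma F)$ over permutations $\sigma$ of $V(F)$ is $t(F,W)$.
* **(b)** $\tau(F_1\cup F_2)=\tau(F_1)\tau(F_2)$ whenever $F_1$ and $F_2$ share at most one vertex.

Property (a) follows from (11) and density of polynomials.

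Property (b) is clear for disjoint graphs. For the other case, fix $v\in V(F)$. Let $R(x,z)$ be the integral defining $\tau(F)$ with $x_v=x$ left unintegrated, where $z=(z_i)_{i\in V(F)\setminus\{v\}}$. Integrating $R(x,z)$ against a product of polynomials in the $z_i$ gives an element of $\mathcal A$, as a function of $x$.

Therefore $\kappa(x)=\kappa(x')$ implies $R(x,\cdot)=R(x',\cdot)$ almost everywhere. By Fubini, almost surely $R(\cdot,z)$ is constant $m_{z_v}$-almost everywhere. Applying this at the shared vertex proves (b).

Fix a sequence $(z_i)$ satisfying (a) and (b).

**Step 3: extracting an order.** We use the standard extraction of an indiscernible sequence. Ramsey's theorem gives infinite sets $N_1\supset N_2\supset\cdots$ with the following property. For each graph $F$ on $\{1,\dots,p\}$ with $p\le r$, the values of $\tau$ on the order-preserving copies of $F$ in $N_r$ differ by at most $1/r$.

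These values converge as $r\to\infty$. Call the limit $\tau_\infty(F)$, and extend it to graphs with $V(F)\subset\mathbb N$ by order isomorphism. It still satisfies (a) and (b).

Now $\tau(F)$ is the probability that $F$ is contained in a certain random graph: choose $x_i\sim m_{z_i}$ independently, then include edges independently with probabilities $W(x_i,x_j)$. Restrict this graph to $N_r$, relabel increasingly, and let $r\to\infty$. The limit in law is a random graph on $\mathbb N$ with containment probabilities $\tau_\infty$. The following theorem [K] applies to its edge indicators.

> **Kallenberg's theorem.** Suppose a real random array $(Y_{ij})_{i<j}$ has the same law as $(Y_{n_in_j})_{i<j}$ for all $n_1<n_2<\cdots$. Then it has the law of $(\theta(U,U_i,U_j,U_{ij}))_{i<j}$ for some Borel function $\theta$ and independent uniform variables $U,U_i,U_{ij}$.

Put $A_u(x,y)=\int_0^1\theta(u,x,y,w)\,dw$. Let $\vec F$ be $F$ with each edge oriented towards its larger endpoint. Then
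$$\tau_\infty(F)=\mathbb E\,t(\vec F,A_U).$$
By (b) for two disjoint copies of $F$, the variable $t(\vec F,A_U)$ has variance zero. So one kernel $A=A_u$ satisfies $\tau_\infty(F)=t(\vec F,A)$ for all $F$.

Every finite acyclic oriented simple graph is isomorphic to some $\vec F$. Gluing two copies of it at a root gives another acyclic graph. So (b) shows that its rooted density in $A$ has variance zero.

Lemma 2 now provides $\Gamma$ and $a$. By (a),
$$t(F,W)=\frac1{p!}\sum_\sigma t(\overrightarrow{\sigma F},A)=t(F,W_a).$$
The last equality follows by conditioning on the relative order of the $[0,1]$-coordinates. This proves the classification.

### 5.4 A singular graphon that is not vertex-transitive

Take $\Gamma=\mathbb Z/3$ and
$$a(g)=\tfrac12+\tfrac12\cos\big(\tfrac{2\pi g}3+\tfrac\pi4\big).$$
Put $\zeta=e^{2\pi i/3}$ and $\alpha=e^{i\pi/4}/4$. Let $W_a^{(2)}(x,y)=\int W_a(x,z)W_a(z,y)\,dz$. For $x=(s,g_0)$ and $y=(s+u,g_0+g)$ with $u>0$, direct integration gives
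$$W_a(x,y)=\tfrac12+2\operatorname{Re}(\alpha\zeta^g),\qquad W_a^{(2)}(x,y)=\tfrac14+2\operatorname{Re}(\beta_u\zeta^g),\qquad\beta_u=\frac{1-u+iu}{16}.$$
The average over $g$ of $W_a\cdot(W_a^{(2)})^2$ is
$$b(u)=\tfrac1{32}+|\beta_u|^2+\operatorname{Re}(\alpha\bar\beta_u)+2\operatorname{Re}(\alpha\beta_u^2).$$

Let $F$ be $K_4$ minus an edge, rooted at a vertex of degree $3$. Its rooted density at $(s,g_0)$ is
$$\int_0^sb(u)\,du+\int_0^{1-s}b(u)\,du.$$
This polynomial in $s$ has derivative $b(0)-b(1)=\sqrt2/512\neq0$ at $s=0$. So it has positive variance.

The variance of a rooted density is a difference of two graph densities, so it is invariant under weak isomorphism. It vanishes for vertex-transitive graphons. This completes the proof of Theorem C. ∎

## 6. Sharpness

**Separability is needed in Theorem A.** With $W_a$ as in §5.4, put $d=1+W_a$ off the diagonal. This is a measurable, non-separable metric. By the argument of §5.1, all the sums (1) are constant. By §5.4, some individual summands are not. So the conjecture of [CM] becomes false if separability is replaced by measurability of the metric.

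**No bounded degree suffices in Theorem A.** Let $X$ be the disjoint union of cycles of lengths $N\ge3$ and $N+1$, with uniform measure. Put distance $1$ between neighbours and $2$ between other distinct points. There are two orbits, so $\operatorname{rank}\Sigma=1$.

However, (1) is constant whenever $p<N$. Indeed, expand $\varphi$ in products of the indicators of $x_i=x_j$ and of adjacency. The dependence on $z$ is then through rooted homomorphism counts of connected graphs with fewer than $N$ vertices. Such homomorphisms miss a vertex of the cycle containing $z$, so they lift uniquely to $\mathbb Z$ with the root at $0$. Their number does not depend on $z$.

**Killing scores occur, and partial isometries are needed in Theorem B.** Let $X=[0,1]$, with density $\rho(x)=60x^2(1-x)^3$. The metric space has only two isometries, and $G$ is trivial. The maps $T_t(x)=x-t$ on $D_t=[t,1]$ show that
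$$h=\frac{\rho'}{\rho}=\frac2x-\frac3{1-x}\in L^2(\mu)$$
is a Killing score. Hence $\overline{\mathcal I}\ne L^2(\mu)^G$.
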